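# Near-Optimal Pure Strategies in Imperfect Information Safety Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic safety games in which the first player is imperfectly informed and her opponent sees the state. Carayol, Löding and Serre showed that one cannot decide whether she has a pure strategy that is safe with positive probability, even if she is blind. We prove that for these same blind games her optimal guarantee can be computed to any precision, and that ultimately periodic strategies come arbitrarily close to it. We also determine the cost: approximating the value is TOWER-complete, and the memory required is a tower of exponentials of height linear in the number of states. The algorithm extends to randomised strategies, to all games with a flat observation graph, and, in arbitrary games, to strategies that use a clock and a given finite memory.

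## 1 Introduction

Controller synthesis is commonly phrased as a game between a controller, Eve, and its environment, Adam. When the system is subject to random faults and Eve sees only part of its state, failure can rarely be excluded altogether. One then wants to know the best probability of staying safe that Eve can guarantee, and to build a controller that nearly achieves it.

We work with the concurrent stochastic games of [GS09]. Pure strategies in this model were studied by Chatterjee and Doyen [CD14] and by Carayol, Löding and Serre [CLS18], who asked whether Eve can win almost surely or with positive probability. For safety, the latter question is undecidable already when Eve is blind and Adam is perfectly informed [CLS18, Theorem 2].

Here we consider the quantitative question. Most of its variants are hopeless, because the value of a probabilistic automaton cannot be approximated [CL89, MHC03]. This rules out reachability, Büchi and co-Büchi objectives, and it rules out safety when Adam is imperfectly informed (Section 3). If Adam is absent, the convergence bounds of Condon and Lipton [CL89] give an elementary algorithm for safety. For a blind Eve, one case therefore remains: safety against a perfectly informed Adam, the class for which [CLS18] proves undecidability.

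We settle this case. On the positive side, the value can be approximated to any precision, and near-optimal finite-memory strategies can be computed (Section 4). Nothing is assumed about the transition probabilities. The result holds for pure and for randomised strategies, in two settings that both contain blind games:

- all strategies, in games whose observation graph is flat (Theorem 4);
- all games, for strategies that use a clock and a given finite memory (Theorem 3).

It follows that, in flat games, one can decide whether the pure value is positive, although positive winning is undecidable.

On the negative side, approximating the value is TOWER-hard (Section 5). This is so even if Eve is blind and Adam takes a single decision in the whole play. For memory, the upper and lower bounds are both towers of height linear in the number of states.

The natural way to make a strategy periodic is to find two moments at which the vectors of values are close, and to repeat what lies between them. This fails, since Adam may collect the small mismatch once per period, forever. We show that two moments can always be found whose mismatch is smaller than *any prescribed function* of the time between them. Real algebraic geometry then removes the mismatch.

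The closest results concern one player or restricted games. Chatterjee, Saona and Ziliotto [CSZ22] show that finite memory is near-optimal for long-run averages when Adam is absent. Kelmendi and Gimbert [KG16] treat a blind pure player against a perfectly informed one, for reachability and under a leaktight hypothesis. Bose, Ibsen-Jensen and Totzke [BIT24] approximate values for bounded memory without a clock. The recent approximation algorithms of [ACL26, CLSZ26, FGK+26] assume revealing, mixing or posterior-deterministic dynamics. To our knowledge, neither computability of the safety value nor near-optimality of finite memory was known for blind games in which Adam has choices.

Some of our tools are borrowed. Quantifier elimination is a standard source of bounds for stochastic games [HKL+11]. The lower bound uses the constructions of Turakainen [Tur69] and of Gimbert and Oualhadj [GO10]. Its tests are a quantitative version of the *cheat* gadget of [CLS18], nested in the manner of Stockmeyer's yardsticks [Sto74].

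A table in Section 6 collects the results.

## 2 Definitions

An **arena** consists of a finite set $S$ of states, finite sets $\Sigma_E$ and $\Sigma_A$ of actions, a transition function $\delta$, and an equivalence relation on $S$ for each player. The function $\delta$ maps $S\times\Sigma_E\times\Sigma_A$ to rational distributions on $S$. In each round the players choose actions simultaneously, and $\delta$ draws the next state. The classes of Eve's relation are her **observations**. She is **blind** if there is only one. Except in Section 3, Adam is **perfectly informed**: he sees the states.

A **safety game** is an arena with an initial state $s_0$ and a set $F$ of final states, which Eve must avoid.

A **randomised strategy** of Eve maps each sequence of observations to a distribution on $\Sigma_E$. As in [GS09], she learns the outcome of her draws only through her observations. The strategy is **pure** if all these distributions are Dirac. It has **finite memory** if it is computed by a deterministic finite automaton reading the observations.

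The **guarantee** of a strategy $\varphi$ is
$$\inf_\psi \Pr{}^{\varphi,\psi}_{s_0}(F\text{ is never visited}),$$
where $\psi$ ranges over Adam's strategies. It makes no difference whether Adam may randomise. The **value** of a class of strategies is the supremum of their guarantees. A strategy is **$\varepsilon$-optimal** in the class if its guarantee is within $\varepsilon$ of the value. It is **positively winning** if the probability above is positive for each $\psi$.

**Example 1.** In Hide-or-Run [dAHK07], Adam hides or runs, and Eve, who is blind, waits or throws. The game continues if he hides and she waits. She is safe forever if she throws as he runs, and she loses in the two other cases.

Suppose she throws in round $t$ with probability $p_t$. If $0<p_t<1$ and $\sum p_t<\infty$, she wins positively. Yet the value is $0$. If the sum diverges, Adam hides forever. Otherwise he runs in a round where $p_t$ is small.

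Let $M$ be a finite set with a distinguished initial element. A **rule** assigns to each element of $M$ and each observation a distribution on $\Sigma_E$ and a next element of $M$. A **clocked strategy with memory $M$** is an infinite sequence of rules, one for each round. If the sequence is ultimately periodic, the strategy has finite memory. When Eve is blind, every strategy is clocked with $|M|=1$, and a pure strategy is an infinite word over $\Sigma_E$.

The **observation graph** has an edge from $o$ to $o'$ if some transition leads with positive probability from a non-final state of $o$ to a state of $o'$. The game is **flat** if each observation has at most one successor in its own strongly connected component. Blind games are flat. So are games in which Eve sees only alarms that stay on once raised.

Put $\exp_0(z)=z$, $\exp_{h+1}(z)=2^{\exp_h(z)}$ and $\mathrm{tower}(h)=\exp_h(1)$. The class TOWER consists of the problems solvable in time $\mathrm{tower}(p(z))$ on inputs of size $z$, for some elementary $p$. Hardness refers to elementary reductions [Sch16].

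## 3 Undecidability Results

We first explain why only safety against a perfectly informed Adam needs to be considered. No algorithm distinguishes the probabilistic automata that accept some finite word with probability at least $3/4$ from those that accept every word with probability at most $1/4$ ([CL89]; see [Rot24] for a full proof). The following is a direct consequence.

**Theorem 1.** *For a blind Eve, using pure or randomised strategies, the value cannot be approximated in the following cases:*

1. *the objective is reachability, Büchi or co-Büchi, even if Adam has a single action;*
2. *the objective is safety and Adam is blind, even if Eve has a single action.*

*Proof.* Add to the automaton a letter that leads to a sink $\top$ from accepting states and to another sink from the other states. In the first case Eve chooses the letters. Reaching $\top$ is then also a Büchi and a co-Büchi objective. In the second case Adam chooses the letters and $F=\{\top\}$. Randomisation only produces mixtures of words, so it does not change either value. ∎

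## 4 Approximating the Value in Safety Games

### 4.1 Control Systems

We treat all classes of strategies in one framework. A **control system** consists of:

- a set $Q$ of $n$ states, with a subset $F$ of final states;
- a finite set $B$ of actions for Adam;
- a non-empty compact set $X$ of **letters**, given by a first-order formula over the reals.

A letter $x$ specifies a distribution $x(q,b,\cdot)$ on $Q$ for each $q\in Q$ and $b\in B$, and it never leads out of $F$. Eve chooses an infinite word over $X$. Adam knows this word and sees the states.

Fix a rational $\varepsilon\in(0,1]$. Let $z\ge n$ be the total size of the system and of $\varepsilon$.

Let $U$ be the set of vectors in $[0,1]^Q$ that equal $1$ on $F$. Vectors are compared componentwise, and $\mathbf 1_F$ is the least element of $U$. Define
$$f_x(u)(q)=\max_{b\in B}\sum_{q'}x(q,b,q')\,u(q').$$
The map $f_x$ is monotone, commutes with the addition of constants, and preserves $U$. Moreover $f_x(u)$ is continuous in $(x,u)$.

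For $w=x_0\cdots x_{N-1}$ put $f_w=f_{x_0}\circ\cdots\circ f_{x_{N-1}}$. By backward induction, $f_w(u)(q)$ is the largest expectation of $u$ that Adam can obtain after $w$, starting from $q$.

The **risk** $R(w)\in U$ of an infinite word $w$ is the increasing limit of $f_{w'}(\mathbf 1_F)$ along its prefixes $w'$. Thus $R(w)(q)$ is the supremum, over Adam's strategies, of the probability of reaching $F$ from $q$.

**Lemma 1.** *The risk $R(w_1w_2^\omega)$ is the least vector of the form $f_{w_1}(h)$ with $h\in U$ and $f_{w_2}(h)\le h$.*

*Proof.* For such an $h$ and every $j$,
$$f_{w_1}f_{w_2}^{\,j}(\mathbf 1_F)\le f_{w_1}f_{w_2}^{\,j}(h)\le f_{w_1}(h).$$
By continuity, $h=R(w_2^\omega)$ is a fixpoint of $f_{w_2}$ and satisfies $f_{w_1}(h)=R(w_1w_2^\omega)$. ∎

The next lemma says that a small enough violation of $f_{w_2}(h)\le h$ can be repaired. For $\gamma\ge0$ let
$$K_m(\gamma)=\{h\in U \mid f_w(h)\le h+\gamma\text{ for some }w\in X^m\}.$$

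We use Collins's theorem [Col75]: quantifiers can be eliminated from a first-order formula over the reals in time doubly exponential in a polynomial of its length. The same method computes real algebraic witnesses for existential formulas.

**Lemma 2.** *There is an absolute constant $c_0$ with the following property. Put $\gamma(m)=1/\exp_3((m+z)^{c_0})$. If $1\le m'\le m$, then every vector in $K_{m'}(\gamma(m))$ is within $\varepsilon$, in the maximum norm, of a vector in $K_{m'}(0)$.*

*Proof.* Let $\Gamma$ be the set of $\gamma>0$ such that every vector in $K_{m'}(\gamma)$ is within $\varepsilon$ of $K_{m'}(0)$. The sets $K_{m'}(\gamma)$ are compact and decrease to $K_{m'}(0)$ as $\gamma$ tends to $0$. Hence $\Gamma$ contains all sufficiently small $\gamma>0$.

Introducing variables for the letters and for the intermediate vectors, we can define $\Gamma$ by a formula of length polynomial in $m+z$. After quantifier elimination, $\Gamma$ is a Boolean combination of sign conditions on non-zero univariate integer polynomials. Their coefficients are bounded by some $A$ that is triply exponential in a polynomial of $m+z$.

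By Cauchy's bound, these polynomials have no root in $(0,1/(A+1))$. Membership in $\Gamma$ is therefore constant on this interval, and the interval is contained in $\Gamma$. ∎

### 4.2 Almost Closing a Loop

Lemma 2 requires a mismatch that is triply exponentially small in the length of the loop. Applying the pigeonhole principle to the vectors of risks gives only an inverse polynomial. The following proposition, which is the core of the paper, closes this gap.

**Proposition 1.** *Let $\gamma:\mathbb N\to(0,1]$ be any function. Define $k_0=1$,*
$$m_i=2k_i(k_i+n+1)^n+2,\qquad k_{i+1}=\max\left(m_i,\left\lceil\frac{16}{\varepsilon\,\gamma(m_i)^2}\right\rceil\right),$$
*and $N_0=m_0m_1\cdots m_{2n-1}$. Let $x_0\cdots x_{N-1}$ be a word of length $N\ge N_0+k_{2n}$. Write $f_{t,t'}$ for $f_{x_t\cdots x_{t'-1}}$, and let $u_t=f_{t,N}(\mathbf 1_F)$.*

*Then there are $i<2n$, times $t<t'\le N$ with $t'-t\le m_i$, and $h\in U$ such that*
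$$h\le u_{t'}+\varepsilon\qquad\text{and}\qquad f_{t,t'}(h)\le h+\gamma(m_i).$$

*Proof.* We first distort the risks by a concave function. This gives Eve some slack at every state from which Adam cannot keep the risk constant.

Let $\theta(r)=r+\varepsilon r(1-r)$. On $[0,1]$ this function is increasing and $2$-Lipschitz. It fixes $0$ and $1$, and $\theta(r)\le r+\varepsilon$. If $Y$ is a random variable in $[0,1]$ with $\mathbb E Y\le r\le 1$, then
$$\mathbb E\,\theta(Y)=\theta(r)+\theta'(r)(\mathbb EY-r)-\varepsilon\,\mathbb E(Y-r)^2\le\theta(r)-\varepsilon\,\mathbb E(Y-r)^2.\tag{1}$$

Put $v_t=\theta\circ u_t\in U$. For $t\le t'$ define the *slack*
$$\Delta(t,t',q)=v_t(q)-f_{t,t'}(v_{t'})(q).$$
Let Adam start from $q$ at time $t$ and maximise the expectation of $v_{t'}$ at time $t'$. Let $Y$ be the value of $u_{t'}$ at the state he reaches. Then $\mathbb EY\le f_{t,t'}(u_{t'})(q)=u_t(q)$, so (1) gives
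$$\Delta(t,t',q)\ \ge\ \varepsilon\min_{q'\in Q}\bigl(u_{t'}(q')-u_t(q)\bigr)^2.\tag{2}$$
In particular, slacks are non-negative, that is, $f_{t',t''}(v_{t''})\le v_{t'}$. Applying the monotone map $f_{t,t'}$ shows that $\Delta(t,t',q)$ is non-decreasing in $t'$.

*Choosing a scale.* For $t<N_0$ and $i\le 2n$, call $q$ *$i$-loose at time $t$* if $\Delta(t,t+k_i,q)\ge 1/k_i$. Since the $k_i$ increase, an $i$-loose state is also $(i+1)$-loose. For $i<2n$, call $t$ *$i$-stable* if the same states are $i$-loose and $(i+1)$-loose at time $t$.

As $i$ grows, the set of loose states increases at most $n$ times. So each time $t$ is $i$-stable for at least $n$ of the $2n$ indices $i$. We can therefore fix an $i$ such that at least half of the times in $[0,N_0)$ are $i$-stable.

Cut $[0,N_0)$ into intervals of length $m_i$. One of them, say $[T-m_i,T)$, contains at least
$$m_i/2=k_i(k_i+n+1)^n+1$$
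times that are $i$-stable.

*Labelling the stable times.* For each $i$-stable $t$ in this interval, we give each state $q$ a label.

- If $q$ is $i$-loose at time $t$, its label is the integer $\lfloor k_iv_t(q)\rfloor\in\{0,\dots,k_i\}$.
- Otherwise $q$ is not $(i+1)$-loose either. Since $T-t\le m_i\le k_{i+1}$, we have $\Delta(t,T,q)<1/k_{i+1}$. By (2) and the Lipschitz bound, some state $q'$ satisfies
$$|v_T(q')-v_t(q)|\le \frac{2}{\sqrt{\varepsilon k_{i+1}}}\le\frac{\gamma(m_i)}2.$$
 The label of $q$ is such a state $q'$.

There are at most $(k_i+n+1)^n$ labellings. Hence $k_i+1$ of the stable times have the same labelling. Let $t$ and $t'$ be the first and the last of them, so that $k_i\le t'-t\le m_i$.

*Closing the loop.* Take $h=v_{t'}$. Then $h\le u_{t'}+\varepsilon$.

If the label of $q$ is an integer, then $|v_t(q)-v_{t'}(q)|<1/k_i$ and $\Delta(t,t',q)\ge1/k_i$. Thus
$$f_{t,t'}(h)(q)\le v_t(q)-1/k_i\le h(q).$$
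If the label of $q$ is a state $q'$, then $v_t(q)$ and $v_{t'}(q)$ are both within $\gamma(m_i)/2$ of $v_T(q')$. Thus
$$f_{t,t'}(h)(q)\le v_t(q)\le h(q)+\gamma(m_i).\qquad∎$$

### 4.3 Ultimately Periodic Strategies

**Theorem 2.** *There is an absolute constant $c$ such that the following holds for $N=\exp_{cn}(z)$. For every $w\in X^N$ there are words $w_1,w_2$ of length at most $N$ with*
$$R(w_1w_2^\omega)\le f_w(\mathbf 1_F)+2\varepsilon.$$
*In particular, for every infinite word $w$ there are such words with $R(w_1w_2^\omega)\le R(w)+2\varepsilon$.*

*Proof.* Apply Proposition 1 with the function $\gamma$ of Lemma 2. We have $k_{i+1}+z\le\exp_{c_1}(k_i+z)$ for an absolute constant $c_1$. Hence $N_0+k_{2n}\le\exp_{cn}(z)$ for a suitable $c$.

Let $t,t',h$ be given by the proposition. By Lemma 2 there are $h'\in U$ within $\varepsilon$ of $h$, and a word $w_2$ of length $t'-t$, such that $f_{w_2}(h')\le h'$. Let $w_1$ be the prefix of $w$ of length $t'$. Since $h'\le u_{t'}+2\varepsilon$, Lemma 1 gives
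$$R(w_1w_2^\omega)\le f_{w_1}(h')\le f_{w_1}(u_{t'})+2\varepsilon=f_w(\mathbf 1_F)+2\varepsilon.$$
For an infinite word, apply this to its prefix of length $N$. ∎

### 4.4 Decidability Issues

Consider the question whether some word $w_1w_2^\omega$ with $|w_1|,|w_2|\le N$ has its risk below given rational bounds at given states. By Lemma 1, this is expressed by a first-order formula of length polynomial in $N$ and in the size of the bounds. It can thus be decided, and a witness found, in time $\exp_{O(n)}(z)$.

In the next two theorems, $z$ is the size of the input, including $\varepsilon$.

**Theorem 3.** *Given a safety game, a memory set $M$ and $\varepsilon>0$, one can approximate within $\varepsilon$ the value of pure clocked strategies with memory $M$, and compute an ultimately periodic strategy that is $\varepsilon$-optimal among them. The same holds for randomised clocked strategies. The time needed is $\exp_{O(|S||M|)}(z)$.*

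*Proof.* Make the final states absorbing and let $Q=S\times M$. Each rule induces a letter, obtained by averaging $\delta$ over Eve's action and updating the memory. These letters form a compact set, defined by a formula of polynomial length, in both the pure and the randomised case.

Eve's memory is determined by the past states, so Adam gains nothing by seeing it. The guarantee of a clocked strategy is therefore one minus its risk at the initial state. Apply Theorem 2 with $\varepsilon/4$, and find the least risk of the words $w_1w_2^\omega$ within $\varepsilon/2$ by binary search. ∎

The same proof applies to a team of controllers that share a clock but have their own observations, memories and coins. For flat games, no restriction on strategies is needed.

**Theorem 4.** *Given a flat safety game and $\varepsilon>0$, one can approximate within $\varepsilon$ the value of pure strategies, and compute a finite-memory strategy that is $\varepsilon$-optimal among them. The same holds for randomised strategies. Time and memory are bounded by $\exp_{O(|S|)}(z)$.*

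*Proof.* Fix one of the two kinds of strategies. Let $\eta=1/\lceil 3|S|/\varepsilon\rceil$. A *grid vector* is a vector whose entries are multiples of $\eta$ in $[0,1]$. For a strategy $\varphi$ started in an observation $o$, let $R(\varphi)\in[0,1]^o$ list, for each state of $o$, the supremum of the probabilities with which Adam can reach $F$.

The *height* of $o$ is the largest number of components on a path from $o$ in the observation graph. By induction on the height $d$, we compute a set $G_o$ of grid vectors with two properties:

1. each $g\in G_o$ comes with a finite-memory strategy $\varphi_g$ such that $R(\varphi_g)\le g$;
2. for every strategy $\varphi$, some $g\in G_o$ satisfies $g\le R(\varphi)+3d\eta$.

Let $C$ be the component of $o$. We build a control system from the states whose observation lies in $C$, with final states made absorbing. We add a final sink $\bot$ and a non-final sink $\top$.

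A letter is specified by a move of Eve for each observation in $C$, and by a vector $g\in G_{o'}$ for each successor $o'\notin C$. A transition to a state $s'\in o'$ is redirected to $\bot$ with probability $g(s')$, and to $\top$ otherwise. This system has at most $|S|+2$ states and size at most exponential in a polynomial of $z$.

Let $N$ be the bound of Theorem 2 for this system with precision $\eta$. Let $G_o$ consist of the grid vectors that bound, on $o$, the risk of some word $w_1w_2^\omega$ with $|w_1|,|w_2|\le N$.

For property 1, Eve follows that word while the play stays in $C$. When it leaves $C$, she switches to the strategy $\varphi_g$ named by the current letter. From then on her risk is bounded by $g$, as in the control system.

For property 2, take any $\varphi$. By flatness, at most one observation sequence of each length starts in $o$ and stays in $C$. So $\varphi$ defines an infinite word. Its letter at time $t$ contains the move of $\varphi$ and, for each exit $o'$, a vector given by property 2 for the continuation of $\varphi$ after that exit.

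The risk of this word on $o$ is at most $R(\varphi)+3(d-1)\eta$. Indeed, in the original game Adam can copy any strategy from the control system and answer the continuation almost optimally after the exit, and a play exits only once. Theorem 2 adds $2\eta$, and rounding up to the grid adds $\eta$.

Finally, take a vector $g$ that minimises $g(s_0)$ in the set attached to the initial observation. Since $d\le|S|$, the number $1-g(s_0)$ is within $\varepsilon$ of the value, and $\varphi_g$ is $\varepsilon$-optimal. The algorithm makes exponentially many calls to the decision procedure above, which gives the stated bounds. ∎

**Corollary 1.** *In a flat safety game, the pure value is positive if and only if Eve has a positively winning pure strategy with finite memory. This is decidable.*

*Proof.* If the value is positive, Theorem 4 provides such a strategy. Conversely, against a finite-memory strategy Adam faces a finite Markov decision process, in which he has an optimal strategy. So a positively winning finite-memory strategy has a positive guarantee.

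Against a perfectly informed opponent, the existence of a positively winning pure finite-memory strategy is decidable for all parity objectives [CDNV14]. That result is stated for turn-based games. It applies here because, against a pure strategy, it makes no difference if Adam moves second. ∎

The undecidability of positive safety in [CLS18] is thus entirely due to games that, like Example 1, have value $0$.

## 5 Lower Bound

We now show that the towers of Section 4 cannot be avoided.

**Theorem 5.** *For safety games in which Eve is blind, it is TOWER-hard to distinguish the following cases:*

- *some pure strategy guarantees at least $7/8$;*
- *no randomised strategy guarantees more than $3/4$.*

*This holds even if Adam's action matters in a single state, which the play never re-enters after leaving it.*

The game has two components. The *checker* rewards Eve for solving an instance of Post's correspondence problem. The *timer* forces her to finish, but allows her a tower of exponentials of time. Both use a final sink $\bot$ and a non-final sink $\top$. In both, a special action $\mathsf{stop}$ leads to one of these sinks.

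### 5.1 The Checker

An instance of Post's problem is a pair of morphisms $g_1,g_2:\Sigma^*\to\{1,2\}^*$. A solution is a non-empty word $w$ with $g_1(w)=g_2(w)$. The next lemma combines known constructions [Tur69, GO10, Rot24]. We prove it because we need the bound on the length.

**Lemma 3.** *From an instance of size $\ell$ one can build, in polynomial time, a blind game with a constant number of states and no choice for Adam, such that:*

1. *if the instance has a solution $w$, then some word ending in $\mathsf{stop}$, of length doubly exponential in $O(\ell|w|)$, is safe with probability at least $7/8$;*
2. *a word containing $\mathsf{stop}$ is safe with probability at most $1/2$, unless a solution occurs as a factor before the first $\mathsf{stop}$.*

*Proof.* Let $x$ and $y$ be the values in base $3$ of $g_1(w)$ and $g_2(w)$. Let $e=1$ if $w$ is empty, and $e=0$ otherwise. Appending a letter $a$ multiplies the row vector $(1,x,y,x^2,xy,y^2,e)$ by an integer matrix $M_a$. Hence
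$$D(w)=1-2(x-y)^2-2e=\alpha M_w\beta$$
for fixed integer vectors $\alpha$ and $\beta$. We have $D(w)=1$ for solutions and $D(w)<0$ for all other words. Let $C=2^{O(\ell)}$ bound the $\ell_1$-norms of $\alpha$, of $\beta$ and of the rows of all $M_a$.

Build a probabilistic automaton with states $(i,\pm1)$ for $1\le i\le7$, and a neutral sink.

- It starts in $(i,\operatorname{sign}\alpha_i)$ with probability $|\alpha_i|/C$.
- On $a$, it moves from $(i,\sigma)$ to $(j,\sigma\cdot\operatorname{sign}M_a(i,j))$ with probability $|M_a(i,j)|/C$.
- In both cases the remaining probability goes to the neutral sink.
- It accepts with probability $\frac12+\sigma\beta_i/(2C)$ in $(i,\sigma)$, and $\frac12$ in the neutral sink.

It accepts $w$ with probability $\frac12+D(w)/(2C^{|w|+2})$.

Eve's actions are the letters of $\Sigma$, two separators $\flat$ and $\sharp$, and $\mathsf{stop}$. The symbol $\sharp$ ends a *round*. Within a round, each $\flat$ ends a *trial*, which is a fresh run of the automaton on the letters played since the previous separator.

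A fair coin initially selects a mode. In the positive mode, the play moves to $\top$ at the end of a round if all trials of that round accepted, and $\mathsf{stop}$ leads to $\bot$. In the negative mode, it moves to $\bot$ at the end of a round if all trials of that round rejected, and $\mathsf{stop}$ leads to $\top$.

Let $a_j$ be the probability that all trials of round $j$ accept, and $b_j$ the probability that they all reject. A word containing $\mathsf{stop}$ is safe with probability
$$\tfrac12\Bigl(1-\prod_j(1-a_j)\Bigr)+\tfrac12\prod_j(1-b_j),$$
where $j$ ranges over the rounds completed before the first $\mathsf{stop}$. If no trial is a solution, then $a_j\le b_j$ for all $j$, and this probability is at most $1/2$.

Now let $w$ be a solution. It is accepted with probability $p=\frac12+\lambda$, where $\lambda=1/(2C^{|w|+2})$. Put $r=\lceil3/\lambda\rceil$ and $J=\lceil3/p^r\rceil\le 4/p^r\le2^{r+2}$. Eve plays $((w\flat)^r\sharp)^J\,\mathsf{stop}$.

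In the positive mode she loses with probability $(1-p^r)^J\le e^{-3}$. In the negative mode she loses with probability at most
$$J(1-p)^r\le4\Bigl(\frac{1-p}{p}\Bigr)^r\le4(1-2\lambda)^r\le4e^{-6}.$$
Both are below $1/8$. ∎

### 5.2 The Timer

Fix $k\ge1$. Each action of Eve other than $\mathsf{stop}$ now carries a *level* in $\{1,\dots,k\}$, and $\mathsf{stop}$ has level $k+1$. The timer looks only at levels.

The play starts in a waiting state, from which $\mathsf{stop}$ leads to $\top$. On any other action of Eve, Adam either keeps waiting or starts a *test* $j\in\{2,\dots,k+1\}$. A test is either *idle* or *armed*, and it starts idle. In test $j$, an action of level $i$ has the following effect.

- If $i\ge j$, the play moves to $\top$.
- If $i=j-1$ and the test is armed, it *fires* with probability $1/16$, and the play moves to $\bot$. If $i=j-1$ and the test does not fire, it is armed afterwards.
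- If $i<j-1$, an armed test becomes idle with probability $1/2$, and an idle test stays idle.

By starting test $j$, Adam bets that the next action of level at least $j$ is far away. Eve can make the test slow by spacing out her actions of level $j-1$, but only as far as test $j-1$ allows.

Define $L_1=1$ and $L_{j+1}=L_j2^{L_j}$. Then $L_{k+1}\ge\mathrm{tower}(k)$.

**Lemma 4.** *The timer has the following properties.*

1. *For every $T\le L_{k+1}$, Eve can choose levels so as to play $\mathsf{stop}$ at step $T$ and guarantee $7/8$.*
2. *If a randomised strategy never plays $\mathsf{stop}$ with probability $\rho$, then it guarantees at most $1-\rho$.*

*Proof.* For the first claim, Eve gives step $t<T$ the largest level $j\le k$ such that $L_j$ divides $t$.

Suppose that Adam starts test $j$. Before it ends, it sees at most $L_j/L_{j-1}=2^{L_{j-1}}$ actions of level $j-1$. Consecutive ones are $L_{j-1}$ steps apart. To fire at one of them, the test must have been armed at the previous one and have stayed armed for $L_{j-1}-1$ steps. So it fires with probability at most
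$$2^{L_{j-1}}\cdot2^{1-L_{j-1}}\cdot\tfrac1{16}=\tfrac18.$$

For the second claim, note that Eve's actions are independent random variables, because she is blind. We may assume $\rho>0$, so the probabilities of playing $\mathsf{stop}$ are summable.

Call $j$ *rare* if, for all $T$ and $\eta>0$, there are arbitrarily late intervals of $T$ steps in which the expected number of actions of level at least $j$ is at most $\eta$. Level $k+1$ is rare and level $1$ is not. Let $j\ge2$ be the least rare level.

Since $j-1$ is not rare, there are $T$ and $\eta>0$ with the following property. Every sufficiently late interval of $T$ steps contains a step at which a level at least $j-1$ is played with probability at least $\eta/T$.

Consider two consecutive such intervals, and one such step in each. With probability at least $(\eta/T)^2$, both steps have level at least $j-1$. After the first of them, test $j$ has ended or is armed. With probability at least $2^{-2T}/16$, it has then ended by the second. Hence, whatever its current state, the test ends within these $2T$ steps with probability at least
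$$\kappa=(\eta/T)^2\,2^{-2T}/16>0.$$

Fix $J$ and $\eta'>0$. Since $j$ is rare, there is a late interval of $2TJ$ steps that contains an action of level at least $j$ with probability at most $\eta'$. Adam waits, and starts test $j$ just before this interval. He reaches $\bot$ with probability at least
$$\rho\,\bigl(1-(1-\kappa)^J-\eta'\bigr),$$
which can be made arbitrarily close to $\rho$. ∎

### 5.3 The Reduction

We use the textbook reduction from halting to Post's problem [Sip12, Section 5.2]. For a fixed deterministic machine and an input $x$, it gives an instance of size $O(|x|)$ that has a solution exactly when the machine halts on $x$. If the machine halts after $T\ge|x|$ steps, the shortest solution has length between $T$ and $O(T^2)$.

*Proof of Theorem 5.* Take a language in TOWER. There are an elementary function $p$ with $p(\ell)\ge \ell$, and a machine that halts within $\mathrm{tower}(p(|x|))$ steps on the words $x$ of the language and runs forever on the others.

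Given $x$, build the checker for the corresponding instance. Build the timer with $k=p(|x|)+c_2$. The constant $c_2$ is chosen so that the word of Lemma 3(1) has length at most $\mathrm{tower}(k)$ whenever $x$ is in the language.

Eve's actions are $\mathsf{stop}$ and the pairs of another checker action and a level. In a first step, whose actions are ignored, a fair coin sends the play to one of the two components. Adam has a choice only in the waiting state.

If $x$ is in the language, Eve plays the word of Lemma 3(1) with the levels of Lemma 4(1). She guarantees $7/8$ in each component.

Otherwise, consider any randomised strategy, and let $\rho$ be the probability that it never plays $\mathsf{stop}$ after the first step. By Lemma 3(2), it is safe in the checker with probability at most $(1-\rho)/2+\rho$. By Lemma 4(2), it guarantees at most $1-\rho$ in the timer. Its overall guarantee is at most
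$$\tfrac12\Bigl(\tfrac{1-\rho}2+\rho\Bigr)+\tfrac12(1-\rho)\le\tfrac34.\qquad∎$$

**Corollary 2.** *For every $k$ there is a blind safety game with $O(k)$ states, size polynomial in $k$ and pure value at least $7/8$, in which every pure strategy guaranteeing more than $3/4$ needs at least $\mathrm{tower}(k)$ memory states.*

*Proof.* Apply the construction to a machine that halts on input $1^k$ after at least $\mathrm{tower}(k)$ and at most $\mathrm{tower}(k+O(1))$ steps. The timer needs $k+O(1)$ levels, and the checker has a constant number of states.

A pure strategy guaranteeing more than $3/4$ must play $\mathsf{stop}$ after the initial step, and must play a solution before doing so. This takes at least $\mathrm{tower}(k)$ steps. Its memory states during these steps are pairwise distinct, since otherwise it would loop and never play $\mathsf{stop}$. ∎

## 6 Summary

We studied the best guarantee that an imperfectly informed player can obtain in a stochastic safety game against an opponent who sees the state. When she is blind, and more generally when the game is flat, finite-memory strategies are near-optimal and approximating the value is TOWER-complete. In arbitrary games, the same holds for strategies with a clock and a given memory.

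Table 1 gives the resulting classification for a blind Eve. It is the same for pure and randomised strategies.

| Adam | Safety | Reachability, Büchi, co-Büchi |
|---|---|---|
| absent | elementary [CL89] | not approximable (Th. 1) |
| perfectly informed | **TOWER-complete** (Th. 4 and 5) | not approximable (Th. 1) |
| imperfectly informed | not approximable (Th. 1) | not approximable (Th. 1) |

*Table 1: Approximating the value when Eve is blind.*

Our results do not cover strategies with unbounded memory in games that are not flat. Nor do they address the qualitative question of [CLS18] about games in which Adam is not more informed than Eve.
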